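\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=3cm,right=3cm,top=2.5cm,bottom=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\clco}{\overline{\operatorname{co}}}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\re}{Re}
\renewcommand{\leq}{\leqslant}
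\renewcommand{\geq}{\geqslant}

\begin{document}

\title[A group action approach to $1$-complemented subspaces]
{A group action approach to $1$-complemented subspaces of finite codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a real or complex convex-transitive Banach space with a proper
$1$-complemented subspace of finite codimension is isometric to a Hilbert
space. The case of codimension one answers a question on the Banach--Mazur
rotation problem posed by B.~Randrianantoanina in 2002. In higher codimension
the result appears to be new even for separable transitive spaces. We obtain it
in the form of a Daugavet-type inequality: on a convex-transitive space which
is not a Hilbert space, $\|\id+T\|>1$ for every nonzero finite-rank operator
$T$, uniformly over operators of given rank and norm. The proof uses
slices of the unit ball to show that a counterexample
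would be uniformly convex, and then builds an invariant inner product by
averaging the norm over random sums.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This work originates in the rotation problem of Banach and Mazur \cite{Banach},
which asks whether a separable Banach space must be a Hilbert space when its
surjective linear isometries act transitively on the unit sphere. Two weaker
conditions have been central to its study. A Banach space $X$ is \emph{almost
transitive} if the orbit of every unit vector under $\Iso(X)$ is dense in the
unit sphere. It is \emph{convex-transitive} if the closed convex hull of every
such orbit is the unit ball. The spaces $L^p[0,1]$, $1\leq p<\infty$, are
almost transitive, while the space of continuous functions on the Cantor set is
convex-transitive but not almost transitive. Both classes are large, since
every separable Banach space is $1$-complemented in a separable almost
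transitive one \cite{Lusky}. Background can be found in the surveys
\cite{BR02,CFR}.

Many partial solutions of the rotation problem combine one of these conditions
with the existence of a single operator which differs from the identity by rank
one. Kalton and Wood \cite[Theorem 6.4]{KW} proved that a complex
convex-transitive space with a hermitian projection of rank one is a Hilbert
space. Skorik and Zaidenberg \cite{SZ} obtained the same conclusion for real
almost transitive spaces with an isometric reflection, and this was extended to
convex-transitive spaces (see \cite{BR00,BR02}). In these results the extra
hypothesis provides isometries. Randrianantoanina \cite{Ran} showed that a
contraction is enough: a real almost transitive space of dimension at least
three with a $1$-complemented hyperplane is a Hilbert space. She raised the
following question (see also \cite{Talponen}).

\begin{problem}\label{problem}
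Let $X$ be a convex-transitive Banach space with a $1$-complemented hyperplane.
Is $X$ isometric to a Hilbert space?
\end{problem}

The difficulty is that a dense orbit carries the given projection close to
every direction, whereas an orbit with a large convex hull need not do so.
Talponen \cite{Talponen} gave positive answers for real spaces with a
bicontractive projection of rank one, under further assumptions on the weak
topology and on the geometry of the norm. As far as we know,
Problem~\ref{problem} has remained open. We are also not aware of any version
of Randrianantoanina's theorem for subspaces of codimension two or more, even
for transitive spaces.

Our Daugavet-type formulation is in the spirit of the recent paper \cite{DRR} of Dantas, del
R\'{\i}o and Raunig. They study the Daugavet equation $\|\id+T\|=1+\|T\|$ in
the presence of a group $G$ of isometries, by saturating the slices of the unit
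ball under $G$. They show that a convex-transitive action gives
$\sup_{g\in G}\|\id+g\circ T\|=1+\|T\|$ for all rank-one $T$, and that for a
locally uniformly rotund norm this identity amounts to almost transitivity.
They also bound $\|\id+T\|$ itself from below when $G$ moves points only a
little \cite[Proposition 5.10]{DRR}. Problem~\ref{problem} asks for a lower
bound on $\|\id+T\|$ at the other extreme, when every saturated slice contains
the whole sphere. We prove such a bound, for operators of any finite rank.

\begin{theorem}\label{main}
Let $X\neq\{0\}$ be a real or complex convex-transitive Banach space. The
following are equivalent.
\begin{enumerate}
\item $X$ is isometric to a Hilbert space.
\item $X$ has a proper $1$-complemented subspace of finite codimension.
\item There is a nonzero finite-rank operator $T$ on $X$ with
$\|\id+T\|\leq1$.
\item There are $r\in\N$ and operators $T_n$ on $X$ of rank at most $r$ such
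that $\inf_n\|T_n\|>0$ and $\limsup_n\|\id+T_n\|\leq1$.
\end{enumerate}
\end{theorem}

In particular, Problem~\ref{problem} has a positive answer, and the
characterizations recalled above are special cases of Theorem~\ref{main}. No
separability is assumed. The rotation problem itself is not settled here.

\subsection{Outline of the results}

In Section~\ref{sec:first} we express convex transitivity through $G$-slices
and recall a known alternative: either every slice of the unit ball has
diameter two, or the space is uniformly convex, uniformly smooth and almost
transitive. We also replace the operator in (3) by a projection.

Section~\ref{sec:large} excludes the first case of the alternative. Large
slices contain many mutually distant points of any orbit, and we show that the
corresponding copies of the projection give a biorthogonal system. Three
suitably chosen copies then produce a functional whose norm is both at most one
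and almost two.

Section~\ref{sec:uc} treats the second case. A theorem of Johnson and Pisier
shows that the space is isomorphic to a Hilbert space
(Proposition~\ref{isomorphic}). The main step is
Proposition~\ref{orthogonal}, which provides one inner product making all
copies of the projection orthogonal. From it we obtain an invariant inner
product in Theorem~\ref{uc}. The proof of Theorem~\ref{main} and its
consequences are in Section~\ref{sec:final}.

\subsection{Notation}

All spaces in Sections~\ref{sec:first}--\ref{sec:uc} are real, and the complex
case is deduced in Section~\ref{sec:final}. We write $B_X$, $S_X$ and $X^*$ for
the closed unit ball, the unit sphere and the dual of $X$. The group of
surjective linear isometries of $X$ is $\Iso(X)$. As in \cite{DRR}, a
\emph{$G$-Banach space} is a Banach space on which a group $G$ acts by such
isometries. The action is convex-transitive if $\clco(Gx)=B_X$ for all
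$x\in S_X$, and almost transitive if $Gx$ is dense in $S_X$ for all $x\in S_X$.

For $x^*\in S_{X^*}$ and $\alpha>0$, the corresponding slice is
\[
S(B_X,x^*,\alpha)=\{x\in B_X: x^*(x)>1-\alpha\}.
\]
The operator $y\mapsto x^*(y)x$ is denoted by $x^*\otimes x$, and $\#A$ is the
cardinality of a finite set $A$. For ultrapowers we refer to \cite{Heinrich}.

\section{Convex transitivity, $G$-slices and first results}\label{sec:first}

This section collects the elementary facts we need. We start with the notion
from \cite[Definition 2.7]{DRR}.

\begin{definition}
Let $X$ be a $G$-Banach space. A \emph{$G$-slice} of $B_X$ is a set
$\bigcup_{g\in G}g^{-1}S$, where $S$ is a slice of $B_X$.
\end{definition}

By the Hahn--Banach theorem, the action is convex-transitive exactly when every
$G$-slice contains $S_X$, that is, when
\begin{equation}\label{ct}
\sup_{g\in G}x^*(gx)=\|x^*\|\,\|x\|\qquad(x\in X,\ x^*\in X^*).
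\end{equation}

\begin{lemma}\label{invariant}
If the action of $G$ on $X$ is convex-transitive, then every equivalent
$G$-invariant norm is a multiple of the original one. In particular, $X$ is a
Hilbert space if it is finite-dimensional.
\end{lemma}

\begin{proof}
Let $|\cdot|$ be such a norm and $x,y\in S_X$. From $y\in\clco(Gx)$ we get
$|y|\leq|x|$, and by symmetry $|y|=|x|$. In finite dimension the compact group
$\Iso(X)$ preserves an inner product.
\end{proof}

The next alternative is due to Becerra Guerrero and Rodr\'{\i}guez-Palacios
(see \cite{BR99,BR02}). Its last assertion is also contained in
\cite[Proposition 3.1 and Theorem 3.3]{DRR}. We include the short proof.

\begin{proposition}\label{alternative}
Suppose that the action of $G$ on $X$ is convex-transitive and that some slice
of $B_X$ has diameter less than two. Then $X$ is uniformly convex and uniformly
smooth, and the action is almost transitive.
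\end{proposition}

\begin{proof}
Let $S=S(B_X,x^*,\alpha)$ have diameter $d$, and let $x,y\in B_X$ satisfy
$\|x+y\|>2-\alpha$. By \eqref{ct} there is $g\in G$ with
$x^*(gx)+x^*(gy)>2-\alpha$. Then $gx,gy\in S$, so $\|x-y\|\leq d$.

Taking $d<2$, we see that $X$ is uniformly non-square, hence reflexive
\cite{James}. Therefore $B_X$ has slices of arbitrarily small diameter, and the
same observation shows that $X$ is uniformly convex. Since $X$ is reflexive,
\eqref{ct} says that the dual action is convex-transitive as well. Thus $X^*$
is uniformly convex and $X$ is uniformly smooth. Finally, any two orbits in
$S_X$ meet each slice of small diameter, so the action is almost transitive.
\end{proof}

We finish with a form of the mean ergodic theorem.

\begin{lemma}\label{ergodic}
Let $T\neq0$ be a finite-rank operator on a Banach space with
$\|\id+T\|\leq1$. Then there is a polynomial $p$ such that $Q=p(T)T$ is a
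nonzero projection and $\|\id-Q\|\leq1$.
\end{lemma}

\begin{proof}
Put $M_n=\frac1n\sum_{k=0}^{n-1}(\id+T)^k$, so that $\|M_n\|\leq1$. The
operators $\id-M_n$ lie in the finite-dimensional space of all operators
$p(T)T$. Hence a subsequence converges in norm to some $Q$ in this space. Since
$TM_n=\frac1n((\id+T)^n-\id)\to0$, the range of $\id-Q$ is contained in
$\ker T$. As $Q$ vanishes on $\ker T$, the contraction $\id-Q$ is a projection
onto the proper subspace $\ker T$.
\end{proof}

\section{Spaces in which all slices are large}\label{sec:large}

We now use \eqref{ct} to rule out contractive projections of finite corank when
all slices have diameter two. Passing to an ultrapower lets us work with exact
equalities.

Fix a free ultrafilter $\mathcal U$ on $\N$. Let $\hX=X_{\mathcal U}$, and
regard $Y=(X^*)_{\mathcal U}$ as a subspace of $\hX^*$. The group $\hG=G^{\N}$
acts coordinatewise on $\hX$ by isometries, and $\psi\circ g\in Y$ for all
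$\psi\in Y$ and $g\in\hG$. We call a nonempty finite set $\Psi\subseteq S_Y$
\emph{compatible} if all its members take the value $1$ at one point of
$S_{\hX}$. Every element of $Y$ attains its norm, so singletons are compatible.

\begin{lemma}\label{tree}
Suppose that the action of $G$ on $X$ is convex-transitive and that every slice
of $B_X$ has diameter two. Let $w\in S_{\hX}$, let $\Psi$ be compatible and let
$N\in\N$. Then there are $g_1,\dots,g_N\in\hG$ such that
\begin{itemize}
\item[(a)] $\psi(g_iw)=1$ for all $\psi\in\Psi$ and all $i$;
\item[(b)] for $i\neq j$ there is $\chi\in S_Y$ with $\chi(g_iw)=1$ and
$\chi(g_jw)=-1$.
\end{itemize}
\end{lemma}

\begin{proof}
The average $\bar\psi$ of a compatible set $\Psi$ has norm one, and all members
of $\Psi$ equal $1$ at any point of $B_{\hX}$ where $\bar\psi$ does. Represent
$\bar\psi=(x_n^*)$ and $w=(w_n)$ by sequences of norm one. By \eqref{ct} there
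are $h_n\in G$ with $x_n^*(h_nw_n)>1-1/n$. Hence every compatible set has a
common norming point in the orbit $\hG w$.

Next choose $x_n,y_n\in S(B_X,x_n^*,1/n)$ and $y_n^*\in S_{X^*}$ with
$y_n^*(x_n-y_n)>2-1/n$, and put $\chi=(y_n^*)$. The points $(x_n)$ and $(y_n)$
show that $\Psi\cup\{\chi\}$ and $\Psi\cup\{-\chi\}$ are both compatible.
Repeating this splitting, we obtain compatible sets
$\Psi_1,\dots,\Psi_N\supseteq\Psi$ such that for $i\neq j$ there is
$\chi\in\Psi_i$ with $-\chi\in\Psi_j$. Take $g_iw$ to be a common norming point
of $\Psi_i$.
\end{proof}

\begin{theorem}\label{large}
Suppose that the action of $G$ on $X$ is convex-transitive and that every slice
of $B_X$ has diameter two. If $Q$ is a nonzero finite-rank projection on $\hX$
with $Q^*(\hX^*)\subseteq Y$, then $\|\id-Q\|>1$.
\end{theorem}

\begin{proof}
Assume that $\|\id-Q\|\leq1$, so that $\|Q\|\leq2$. Let $F$ be the range of
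$Q$. Since $F$ is finite-dimensional, some $w\in S_F$ has a unique norming
functional $\ell\in S_{F^*}$. Put $\varphi=\ell\circ Q\in Y$. For $g\in\hG$
write
\[
w_g=gw,\qquad Q_g=gQg^{-1},\qquad \varphi_g=\varphi\circ g^{-1}.
\]
Then $\varphi_g(w_g)=1$ and $\|\varphi_g\|=\|\varphi\|\geq1$. If
$\psi\in B_{\hX^*}$ and $\psi(w_g)=1$, the restriction of $\psi\circ g$ to $F$
must be $\ell$. As $\id-Q_g$ is a contraction, this gives the rule
\begin{equation}\label{rule}
\|\psi\|\leq1,\ \ \psi(w_g)=1\quad\Longrightarrow\quad
\psi\circ Q_g=\varphi_g\ \text{ and }\ \|\psi-\varphi_g\|\leq1.
\end{equation}

\smallskip\noindent
\textbf{Claim.} Let $\Psi$ be compatible, let $E\subseteq\hX$ be a
finite-dimensional subspace and let $\e>0$. There is $g\in\hG$ such that
$\psi(w_g)=1$ for all $\psi\in\Psi$ and $\|\varphi_g|_E\|\leq\e$.
\smallskip

Take $g_1,\dots,g_N$ as in Lemma~\ref{tree}, write $w_i=w_{g_i}$ and
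$\varphi_i=\varphi_{g_i}$, and fix $\psi\in\Psi$. Let $i\neq j$ and let $\chi$
be as in (b). By \eqref{rule}, both $\psi-\varphi_i$ and $\chi-\varphi_i$ have
norm at most one. Evaluating them at $w_j$ yields
\[
|1-\varphi_i(w_j)|\leq1\quad\text{and}\quad|1+\varphi_i(w_j)|\leq1,
\]
so $\varphi_i(w_j)=0$. Consequently, for $I\subseteq\{1,\dots,N\}$ and
$j\notin I$, the functional $\psi-\sum_{i\in I}\varphi_i$ takes the value $1$
at $w_j$. By \eqref{rule} and induction on $\#I$, we get
$\|\psi-\sum_{i\in I}\varphi_i\|\leq1$ for every $I$. Thus
$\|\sum_{i\in I}\varphi_i\|\leq2$ for every $I$, and so
\[
\sum_{i=1}^N|\varphi_i(x)|\leq4\|x\|\qquad(x\in\hX).
\]
Summing over a basis of $E$, we see that $\|\varphi_i|_E\|\leq\e$ for some $i$
once $N$ is large. This proves the claim.

We first show that $\|\varphi\|=1$. Apply the claim to
$\psi=\varphi/\|\varphi\|$ and $E=F$, and let $g$ be the resulting element. By
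\eqref{rule}, $\|\psi-\varphi_g\|\leq1$. We compose with $\id-Q$ and use that
$\psi\circ(\id-Q)=0$. This gives $\|\varphi_g-\varphi_g\circ Q\|\leq1$, so
$\|\varphi\|=\|\varphi_g\|\leq1+2\e$. As $\e$ is arbitrary, $\|\varphi\|=1$.

Now fix $0<\e<1/6$. The claim gives $g\in\hG$ with
\[
\varphi(w_g)=1,\qquad\|\varphi_g|_F\|\leq\e.
\]
The point $w_g$ shows that $\{\varphi,\varphi_g\}$ is compatible. Hence the
claim also gives $h\in\hG$ with
\[
\varphi(w_h)=\varphi_g(w_h)=1,\qquad\|\varphi_h|_{F+gF}\|\leq\e.
\]
By \eqref{rule}, $\varphi\circ Q_g=\varphi_g$, and the functional
\[
\theta=(\varphi-\varphi_h)\circ(\id-Q_g)\circ(\id-Q)
\]
has norm at most one. Since $\varphi\circ(\id-Q)=0$, we have
\[
\theta=-(\varphi_g+\varphi_h)+(\varphi_g+\varphi_h)\circ Q
+\varphi_h\circ Q_g\circ(\id-Q).
\]
The last two terms have norms at most $4\e$ and $2\e$. Therefore
\[
2=(\varphi_g+\varphi_h)(w_h)\leq1+6\e<2,
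\]
which is a contradiction.
\end{proof}

\section{The uniformly convex case}\label{sec:uc}

We turn to the other side of the alternative. Throughout this section, $X$ is
an infinite-dimensional, uniformly convex and uniformly smooth $G$-Banach space
on which the action is almost transitive. We fix a projection $Q$ on $X$ of
finite rank $r\geq1$ with $\|\id-Q\|\leq1$, and put
\[
\cP=\{gQg^{-1}:g\in G\}.
\]
The range of $P\in\cP$ is denoted by $F_P$. Each $P\in\cP$ has rank $r$ and
satisfies $\|\id-P\|\leq1$ and $\|P\|\leq2$. By almost transitivity,
\begin{equation}\label{dense}
\bigcup_{P\in\cP}F_P\ \text{ is dense in }X.
\end{equation}

\subsection{The isomorphic structure}

We begin by showing that the group can move any finite set weakly close to
zero.

\begin{lemma}\label{far}
Let $A\subseteq X$ and $\Lambda\subseteq X^*$ be finite and let $\e>0$. There
is $g\in G$ with $|\lambda(ga)|<\e$ for all $a\in A$ and $\lambda\in\Lambda$.
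\end{lemma}

\begin{proof}
Let $\mathcal S$ be the closure of the image of $G$ in the weak operator
topology. It is a semigroup of contractions, and it is compact because $X$ is
reflexive. Choose $T\in\mathcal S$ minimizing the lower semicontinuous function
$T\mapsto\sum_{a\in A}\|Ta\|$. Suppose that $y=Ta\neq0$ for some $a\in A$. The
set $\mathcal Sy$ is weakly compact and contains a dense subset of
$\|y\|S_X$. As $X$ is infinite-dimensional, it contains $0$. If
$T'\in\mathcal S$ and $T'y=0$, then $T'T$ contradicts minimality. So $T$
vanishes on $A$, and any $g$ close enough to $T$ works.
\end{proof}

We will use the following result. Johnson and Pisier \cite{JP} proved that its
hypothesis characterizes weak Hilbert spaces. Its conclusion is Johnson's
theorem that weak Hilbert spaces are asymptotically Hilbertian (see
\cite{Pisier}).

\begin{theorem}[\cite{JP,Pisier}]\label{JP}
Let $Z$ be a Banach space. Suppose that there is $C$ such that, for every
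finite-dimensional $E\subseteq Z$, some operator $T$ on $Z$ is the identity on
$E$ and has norm at most $C$ and rank at most $C\dim E$. Then there is $\beta$
with the following property: for each $n$, there is a closed subspace $Z_n$ of
finite codimension all of whose $n$-dimensional subspaces are
$\beta$-isomorphic to $\ell_2^n$.
\end{theorem}

\begin{proposition}\label{isomorphic}
$X$ is isomorphic to a Hilbert space.
\end{proposition}

\begin{proof}
Let $E\subseteq X$ have dimension $n$. Take an Auerbach basis $e_1,\dots,e_n$
of $E$, with biorthogonal functionals $e_i^*\in S_{X^*}$. By \eqref{dense}
there are $P_i\in\cP$ with $\operatorname{dist}(e_i,F_{P_i})<1/n$. Consider the
contraction $V=\frac1n\sum_i(\id-P_i)$. By the mean ergodic theorem there is a
contractive projection $\Pi$ whose kernel is the annihilator in $X$ of the
fixed space of $V^*$. Since $X^*$ is strictly convex, $V^*x^*=x^*$ holds if and
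only if $P_i^*x^*=0$ for all $i$. Hence $\ker\Pi=\sum_iF_{P_i}$. In particular,
$\|\Pi e_i\|\leq1/n$ and $\id-\Pi$ has rank at most $rn$. The operator
\[
T=\id-\Pi+\sum_{i=1}^ne_i^*\otimes\Pi e_i
\]
is the identity on $E$, has norm at most $3$ and has rank at most $(r+1)n$.

Let $\beta$ and $X_n$ be given by Theorem~\ref{JP}, and let $R$ be a bounded
projection onto $X_n$. As $\id-R$ has finite rank, Lemma~\ref{far} gives
$g\in G$ with $\|(\id-R)g|_E\|\leq1/2$. Then $Rg|_E$ is a $3$-isomorphism onto
a subspace of $X_n$, so $E$ is $3\beta$-isomorphic to $\ell_2^n$. A Banach
space whose finite-dimensional subspaces are uniformly isomorphic to Euclidean
spaces is isomorphic to a Hilbert space \cite{Joichi}.
\end{proof}

Fix an inner product $\langle\cdot,\cdot\rangle$ on $X$ whose norm satisfies
$|x|\leq\|x\|\leq K|x|$. Let $\Phi(x)=\frac12\|x\|^2$, let $Jx\in X^*$ be the
derivative of $\Phi$ at $x$, and put $L=4K^2$. Item (a) below is an instance of
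Finet's observation that almost transitive norms have optimal moduli
\cite{Finet}.

\begin{lemma}\label{estimates}
For all $x,y\in X$ and $P\in\cP$, the following hold.
\begin{itemize}
\item[(a)] $K^{-2}\|y\|^2\leq\Phi(x+y)+\Phi(x-y)-2\Phi(x)\leq K^2\|y\|^2$.
\item[(b)] $L^{-1}\|y\|^2\leq\Phi(x+y)-\Phi(x)-Jx(y)\leq K^2\|y\|^2$.
\item[(c)] $\|Jx-Jy\|\leq L\|x-y\|$.
\item[(d)] $L^{-1}\|Px\|\leq\|Jx|_{F_P}\|\leq L\|Px\|$.
\end{itemize}
\end{lemma}

\begin{proof}
(a). We may assume that $\|x\|=1$. Let $m_0$ and $m_1$ be the infimum and the
supremum of $|\cdot|$ on $S_X$, so that $K^{-1}\leq m_0\leq m_1\leq1$. For
every $g\in G$, the parallelogram law gives
\[
m_1^{-2}\bigl(|gx|^2+|gy|^2\bigr)\leq\Phi(x+y)+\Phi(x-y)
\leq m_0^{-2}\bigl(|gx|^2+|gy|^2\bigr).
\]
By almost transitivity, $\inf_g|gx|=m_0$ and $\sup_g|gx|=m_1$. Since
$K^{-1}\|y\|\leq|gy|\leq\|y\|$, both inequalities follow.

(b). The upper bound follows from (a) and $\Phi(x-y)\geq\Phi(x)-Jx(y)$. For the
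lower bound, apply (a) at $x+y/2$ with increment $y/2$, and use
$2\Phi(x+y/2)\geq2\Phi(x)+Jx(y)$.

(c). If $\|u\|=\|x-y\|$, then convexity and (b) give
\[
(Jy-Jx)(u)\leq\Phi(y+u)-\Phi(x)-Jx(y+u-x)\leq4K^2\|x-y\|^2.
\]

(d). Put $z=x-Px$. The contraction $\id-P$ maps all of $z+F_P$ to $z$. So $z$
minimizes $\Phi$ on this set, and $Jz$ vanishes on $F_P$. The upper bound now
follows from (c). By (b),
\[
0\geq\Phi(x-Px)-\Phi(x)\geq L^{-1}\|Px\|^2-Jx(Px),
\]
which gives the lower bound.
\end{proof}

\subsection{Making the projections orthogonal}

By Lemma~\ref{estimates}(d), for $u\in F_P$ the nonlinear function
$z\mapsto Jz(u)$ is dominated by $r$ linear functionals. It is therefore small
on long sums of independent centered vectors. We use this to show that $\Phi$,
averaged around such a sum, becomes a quadratic form.

\begin{proposition}\label{orthogonal}
There is an equivalent inner product on $X$ for which every $P\in\cP$ is an
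orthogonal projection.
\end{proposition}

\begin{proof}
Fix a finite set $A\subseteq X$ with $0\in A=-A$, a finite set
$\cP_0\subseteq\cP$ and $m\in\N$. Put $M=\max_{a\in A}\|a\|$.

\smallskip\noindent
\textbf{Step 1: choice of isometries.} There are $g_1,\dots,g_m\in G$ such that
\begin{equation}\label{separated}
|\langle g_ia,g_jb\rangle|\leq m^{-1}\quad\text{and}\quad
\|Pg_i^{-1}g_ja\|\leq m^{-3}
\end{equation}
for all $i\neq j$, $a,b\in A$ and $P\in\cP_0$. We choose them one at a time.
Given the earlier $g_i$, the next element $g$ has to make the quantities
\[
|\langle g_ia,gb\rangle|,\qquad\|Pg_i^{-1}ga\|,\qquad\|Pg^{-1}g_ia\|
\]
small. The first two are controlled by the values of finitely many fixed
functionals on $gA$. For the third, Lemma~\ref{estimates}(d) gives
\[
\|Pg^{-1}g_ia\|=\|(gPg^{-1})g_ia\|\leq L\,\|J(g_ia)|_{gF_P}\|.
\]
So it suffices to apply Lemma~\ref{far} to $A$ together with bases of the
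spaces $F_P$, $P\in\cP_0$.

\smallskip\noindent
\textbf{Step 2: the averages.} Let $\cT$ be the set of triples
$(a_1,a_2,a_3)\in A^3$ with $a_1+a_2+a_3=0$. Choose
$\tau_1,\dots,\tau_m\in\cT$ and $k_1,\dots,k_m\in\{1,2,3\}$ uniformly and
independently at random, and let $\xi_i$ be the $k_i$-th entry of $\tau_i$. The
$\xi_i$ are independent and symmetric. Conditionally on
$\tau=(\tau_1,\dots,\tau_m)$, they are independent and have mean zero. Put
\[
Z=\sum_{i=1}^mg_i\xi_i,\qquad Z_i=Z-g_i\xi_i,
\]
and define, for $x,y\in X$,
\begin{align*}
D(x)&=\frac1m\sum_{i=1}^m\E\bigl[\Phi(Z_i+g_ix)-\Phi(Z_i)\bigr],\\
B(x,y)&=\frac1m\sum_{i=1}^m\E\bigl[J(Z_i+g_ix)(g_iy)\bigr].
\end{align*}
Each $Z_i$ is symmetric, $\Phi$ is even and $J$ is odd. Hence $D$ is even, and
$B$ is odd in $x$ and linear in $y$. Items (a), (b) and (c) of
Lemma~\ref{estimates} give
\begin{gather}
K^{-2}\|x\|^2\leq2D(x)\leq K^2\|x\|^2,\label{D1}\\
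|D(x+y)-D(x)-B(x,y)|\leq K^2\|y\|^2,\label{D2}\\
|B(x,y)-B(x',y)|\leq L\|x-x'\|\,\|y\|.\label{D3}
\end{gather}

Let $x\in A$ and $P\in\cP_0$, and put $P_i=g_iPg_i^{-1}$. Then
\[
Z_i+g_i(x-Px)=(\id-P_i)(Z_i+g_ix)+P_iZ_i.
\]
Here $\|Z_i+g_ix\|\leq mM$, and $\|P_iZ_i\|\leq m^{-2}$ by \eqref{separated}.
Since $\id-P_i$ is a contraction, we obtain
\begin{equation}\label{D4}
D(x-Px)\leq D(x)+\frac{M+1}{m}\qquad(x\in A,\ P\in\cP_0).
\end{equation}

\smallskip\noindent
\textbf{Step 3: approximate additivity.} We show that
\begin{equation}\label{D5}
|B(a_1,y)+B(a_2,y)+B(a_3,y)|\leq\frac{C}{\sqrt m}
\qquad\bigl((a_1,a_2,a_3)\in\cT,\ y\in A\bigr),
\end{equation}
where $C$ does not depend on $m$.

Put $N=(M^2+1)^{1/2}$. By \eqref{separated}, for each $a\in A$ the Gram matrix
of $g_1a,\dots,g_ma$ has norm at most $N^2$. Therefore, for all
$I\subseteq\{1,\dots,m\}$ and $u\in X$,
\begin{equation}\label{bessel}
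\Bigl\|\sum_{i\in I}g_ia\Bigr\|\leq KN\sqrt m,\qquad
\sum_{i=1}^m\langle g_ia,u\rangle^2\leq N^2|u|^2.
\end{equation}
Let $P$ be any element of $\cP$, not necessarily in $\cP_0$. It has rank $r$,
and its norm with respect to $|\cdot|$ is at most $2K$. So
$|Px|^2=\sum_{l=1}^r\langle x,u_l\rangle^2$ for some vectors with
$|u_l|\leq2K$. By conditional independence and \eqref{bessel},
\[
\E\bigl(|PZ|^2\,\big|\,\tau\bigr)
=\sum_{i=1}^m\E\bigl(|Pg_i\xi_i|^2\,\big|\,\tau\bigr)
\leq\sum_{a\in A}\sum_{i=1}^m|Pg_ia|^2\leq4K^2N^2r\,\#A.
\]
Put $C_0=2LK^2N(r\,\#A)^{1/2}$. By Lemma~\ref{estimates}(d), for every value of
$\tau$ we get
\begin{equation}\label{small}
\E\bigl(|JZ(u)|\,\big|\,\tau\bigr)\leq C_0\|u\|
\end{equation}
whenever $u\in F_P$. The constant does not depend on $P$, and the left-hand
side is continuous in $u$. By \eqref{dense}, inequality \eqref{small} holds for
every $u\in X$.

Now fix $t=(a_1,a_2,a_3)\in\cT$ and $y\in A$, and consider the vector
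\[
u_\tau=\sum_{i:\ \tau_i=t}g_iy,
\]
which depends only on $\tau$. By \eqref{bessel} and \eqref{small},
$|\E[JZ(u_\tau)]|\leq C_0KN\sqrt m$. On the other hand, $Z_i$ is independent of
$(\tau_i,k_i)$, so
\[
\E[JZ(u_\tau)]
=\frac1{3\,\#\cT}\sum_{i=1}^m\sum_{k=1}^3\E\bigl[J(Z_i+g_ia_k)(g_iy)\bigr]
=\frac m{3\,\#\cT}\sum_{k=1}^3B(a_k,y).
\]
This proves \eqref{D5}.

\smallskip\noindent
\textbf{Step 4: the limit.} For each $A$, $\cP_0$ and $\e>0$, choose $m$ so
large that the errors in \eqref{D4} and \eqref{D5} are below $\e$. The triples
$(A,\cP_0,\e)$ form a directed set. Take pointwise limits of $D$ and $B$ along
an ultrafilter containing its tails. They exist by \eqref{D1} and \eqref{D3},
since $B(0,y)=0$, and we denote them again by $D$ and $B$.

The limits satisfy \eqref{D1}--\eqref{D3}, and $B$ is odd in its first variable
and linear in the second. By \eqref{D5}, $B$ is additive in the first variable,
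so it is bilinear by \eqref{D3}. By \eqref{D2}, the derivative of
$s\mapsto D(sx)$ is $B(sx,x)=sB(x,x)$. Hence $2D(x)=B(x,x)$, and \eqref{D1}
shows that $\sqrt{2D}$ is an equivalent Hilbert norm. By \eqref{D4}, each
$\id-P$ with $P\in\cP$ is a contractive projection for this norm. Contractive
projections on a Hilbert space are orthogonal.
\end{proof}

\subsection{An invariant inner product}

The inner product just constructed need not be $G$-invariant. However, its
orbit under $G$ spans a finite-dimensional space, and this is enough.

\begin{theorem}\label{uc}
Under the assumptions of this section, $X$ is isometric to a Hilbert space.
\end{theorem}

\begin{proof}
Let $[\cdot,\cdot]$ be the inner product from Proposition~\ref{orthogonal}, and
let $T^\dagger$ denote the corresponding adjoint. Let $\cC$ be the algebra of
operators commuting with every $P\in\cP$. It is closed under $\dagger$ and
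contains the spectral projections of its self-adjoint elements.

We claim that $\cC$ is finite-dimensional. Each $F_P$ is invariant under $\cC$,
so $\dim\cC x\leq r$ for $x\in F_P$. Linear independence is an open condition,
so by \eqref{dense} the same bound holds for every $x\in X$. Let
$e_1,\dots,e_k\in\cC$ be nonzero, mutually orthogonal, self-adjoint
projections, and pick $0\neq x_i\in e_iX$. All the $x_i$ belong to
$\cC(x_1+\dots+x_k)$, and thus $k\leq r$. Take $k$ as large as possible. Then
$\sum_ie_i=\id$, and every self-adjoint element of $e_i\cC e_i$ is a multiple
of $e_i$. Suppose that $T\in\cC$ and $Tx_i=0$ for all $i$. Then
$e_iT^\dagger Te_i$ is a multiple of $e_i$ which vanishes at $x_i$. Hence
$Te_i=0$ for all $i$, and $T=0$. It follows that $\dim\cC\leq r^2$.

For $g\in G$ and $P\in\cP$, the projection $gPg^{-1}\in\cP$ is self-adjoint.
This means that $g^\dagger gP=Pg^\dagger g$, so $g^\dagger g\in\cC$. Therefore
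\[
\mathcal K=\clco\{g^\dagger g:g\in G\}
\]
is a compact convex subset of a finite-dimensional space. Since $G$ acts by
uniformly bounded operators, $\mathcal K$ consists of positive invertible
operators. Each map $T\mapsto h^\dagger Th$, $h\in G$, is an affine bijection
of $\mathcal K$, so it fixes the centroid $T_0$ of $\mathcal K$. Thus
$x\mapsto[T_0x,x]^{1/2}$ is an equivalent $G$-invariant Hilbert norm. By
Lemma~\ref{invariant}, it is a multiple of the norm of $X$.
\end{proof}

\section{Proof of the main theorem and some consequences}\label{sec:final}

We can now put the two cases together.

\begin{proof}[Proof of Theorem~\ref{main}]
The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ are clear.

\noindent
$(4)\Rightarrow(1)$: We may assume that $X$ is real. Indeed, passing to the
underlying real space preserves convex transitivity and doubles ranks, while
(1) is equivalent to the parallelogram law. By Lemma~\ref{invariant}, we may
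also assume that $X$ is infinite-dimensional. Let $G=\Iso(X)$, and let $\hX$,
$Y$ and $\hG$ be as in Section~\ref{sec:large}.

The sequence $(T_n)$ is bounded, so it defines an operator $T\neq0$ on $\hX$
with $\|\id+T\|\leq1$. Using Auerbach bases of the ranges, write
\[
T_n=\sum_{l=1}^rx_{n,l}^*\otimes x_{n,l},\qquad
\|x_{n,l}\|\leq1,\quad\|x_{n,l}^*\|\leq\|T_n\|.
\]
This shows that $T$ has finite rank and that $T^*(\hX^*)\subseteq Y$. By
Lemma~\ref{ergodic}, there is a nonzero finite-rank projection $Q=p(T)T$ on
$\hX$ with $\|\id-Q\|\leq1$. It also satisfies $Q^*(\hX^*)\subseteq Y$.

By Theorem~\ref{large}, some slice of $B_X$ has diameter less than two. By
Proposition~\ref{alternative}, $X$ is uniformly convex, uniformly smooth and
almost transitive. Hence $\hX$ is uniformly convex and uniformly smooth, and
$\hG$ acts transitively on its unit sphere. Theorem~\ref{uc}, applied to $\hX$
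and $Q$, shows that $\hX$ is a Hilbert space. So is its subspace $X$.
\end{proof}

The implication $(4)\Rightarrow(1)$ can be restated as a weak form of the
Daugavet equation.

\begin{corollary}\label{daugavet}
Let $X$ be a convex-transitive Banach space which is not a Hilbert space. For
every $r\in\N$ and $t>0$ there is $\delta>0$ such that
\[
\|\id+T\|\geq1+\delta
\]
for every operator $T$ of rank at most $r$ with $\|T\|\geq t$.
\end{corollary}

The next corollary extends the results on hermitian projections and reflections
from the introduction to every finite rank.

\begin{corollary}
A convex-transitive Banach space $X$ is a Hilbert space in each of the
following cases.
\begin{itemize}
\item[(a)] There is $g\in\Iso(X)$ such that $g-\id$ is nonzero and has finite
rank.
\item[(b)] There is a nonzero finite-rank operator $T$ with $\re x^*(Tx)\leq0$
whenever $\|x^*\|=\|x\|=x^*(x)=1$. In the complex case, this holds if $X$ has a
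nonzero hermitian operator of finite rank.
\item[(c)] $X$ has a bimonotone finite-dimensional decomposition.
\end{itemize}
\end{corollary}

\begin{proof}
In each case we verify condition (3) of Theorem~\ref{main}. For (a) take
$g-\id$. In (b), $e^{sT}$ is a contraction for $s>0$ (see \cite{BD}), and
$e^{sT}-\id$ has finite rank and is nonzero for small $s$. If $H$ is hermitian,
take $T=iH$. In (c), the identity minus the first projection of the
decomposition is a contraction.
\end{proof}

\begin{remark}
Finite codimension is needed in Theorem~\ref{main}, since $L^p[0,1]$ has many
$1$-complemented subspaces of infinite codimension. Moreover, convex
transitivity cannot be weakened to the $\Iso(X)$-Daugavet property of
\cite{DRR}. The spaces $c_0$ and $\ell_1$ have that property, because they have
numerical index one, and both have $1$-complemented hyperplanes.
\end{remark}

For $L^p[0,1]$ with $1<p<\infty$ and $p\neq2$, Benyamini and Lin \cite{BL}
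proved the inequality of Corollary~\ref{daugavet} for all compact operators.
Our argument uses the bound on the rank throughout Section~\ref{sec:uc}, and we
leave the following question open.

\begin{problem}
Let $X$ be convex-transitive and suppose that $\|\id+T\|\leq1$ for some nonzero
compact operator $T$. Is $X$ a Hilbert space?
\end{problem}

\end{document}
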